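\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\jac}{\mathrm{jac}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\title{On the Shestakov--Umirbaev reductions of types II, III and IV%
\footnotetext{\noindent
2020 {\it Mathematics Subject Classification:\/} Primary 14R10; Secondary 13N15.\\
Key words and phrases: polynomial automorphism, Shestakov--Umirbaev reduction,
Poisson bracket, locally nilpotent derivation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct an automorphism $(f,g,h)$ of the polynomial ring in three
variables with $\deg f=46$, $\deg g=69$ and $\deg(g^2-f^3)=37$. This answers a
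question of Kuroda. We also decide which of the reductions of Shestakov and
Umirbaev occur: there are automorphisms admitting reductions of types II and III,
and no automorphism, tame or wild, admits a reduction of type~IV.
\end{abstract}

\section{Introduction}

\noindent Let $k$ be a field of characteristic zero. An automorphism of
$A=k[x,y,z]$ is given by a triple $(f_1,f_2,f_3)$ of polynomials which generate
$A$. An \textit{elementary transformation} multiplies one component by a non-zero
constant and adds to it a polynomial in the other two. It is an
\textit{elementary reduction} if it lowers the degree of that component. The
automorphisms obtained from $(x,y,z)$ by elementary transformations are
\textit{tame}, and the others are \textit{wild}.

\medskip
\noindent Shestakov and Umirbaev in \cite{SU1,SU2} show that the Nagata
automorphism is wild. For this purpose they define four further ways of lowering
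the degree, the reductions of types I, II, III and IV, and prove that every
non-affine tame automorphism admits one of them or an elementary reduction. They
give an example of type I. More examples of this type are found in \cite{EMW} and
\cite{Ku1}. Kuroda in \cite{Ku2} excludes type IV for tame automorphisms, and
notes that it is not known whether any automorphism admits a reduction of type II,
III or IV. See also the introduction of \cite{Lamy}.

\medskip
\noindent Kuroda in \cite[Question 4.1]{Ku1} isolates the condition which these
three types have in common. He asks (with $-f$ in place of $f$) whether there is
an automorphism $(f,g,h)$ of $A$ such that
$$\deg f:\deg g=2:3\qquad\mbox{and}\qquad \deg(g^2-f^3)\leq\deg f ,$$
and shows that a negative answer would rule out all three. His examples reach
$\deg(g^2-f^3)=\deg f+2$. The same paper gives, after Kawanoue, algebraically
independent $f,g$ which satisfy both conditions, but they are not components of an
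automorphism.

\medskip
\noindent We answer Kuroda's question in the affirmative
(Theorem~\ref{main}). The quotient $\deg(g^2-f^3)/\deg f$, which always exceeds
$1/2$, can be made smaller than any number greater than
$(3-\sqrt3)/2=0.633\ldots$ We deduce that reductions of types II and III exist
(Theorem~\ref{exist}), and we prove that reductions of type IV do not exist for
any automorphism (Theorem~\ref{typeIV}). The examples come from the flows of a
sequence of jacobian derivations. The result on type IV comes from an estimate of
the degrees of jacobians.

\section{Automorphisms, Poisson brackets and reductions}
\label{prelim}

\noindent We write $\deg$ for the total degree, extended to rational functions by
$\deg(p/q)=\deg p-\deg q$, and $\bar f$ for the homogeneous part of highest degree
of $f\in A$. The jacobian determinant of $f,g,h$ is denoted by $\jac(f,g,h)$. It is
a non-zero constant when $(f,g,h)$ is an automorphism.

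\medskip
\noindent The \textit{degree of the Poisson bracket} $\deg[f,g]$ is $2$ plus the
largest degree of a coefficient of the form $df\wedge dg$. For algebraically
independent $f,g\in A$ we have $2\leq\deg[f,g]\leq\deg f+\deg g$. The identity
$df\wedge d(g^2-f^3)=2g\,df\wedge dg$ gives the simplest case of the inequality of
\cite{SU1}:
\begin{equation}\label{lower}
\deg(g^2-f^3)\geq \deg g-\deg f+\deg[f,g].
\end{equation}

\noindent Two algebraically independent polynomials $g_1,g_2$ of degrees $2n,3n$
form a \textit{2-reduced pair} if $\bar g_1^3$ and $\bar g_2^2$ are proportional.
The next definitions are taken from \cite{SU2}. In both of them the components of
the automorphism may be permuted.

\begin{Definition}\label{defII}
Let $(f_1,f_2,f_3)$ be an automorphism such that $\deg f_1=2n$, $\deg f_2=3n$,
$3n/2<\deg f_3\leq 2n$, and $\bar f_1,\bar f_3$ are linearly independent. It admits
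a reduction of type II if there is $(\alpha,\beta)\in k^2\setminus\{(0,0)\}$ such
that
\begin{enumerate}
\item $g_1=f_1-\alpha f_3$ and $g_2=f_2-\beta f_3$ form a 2-reduced pair of degrees
$2n,3n$,
\item some $g_3\in k^*f_3+k[g_1,g_2]$ satisfies $\deg g_3<\deg f_3$ and
$\deg[g_1,g_3]<3n+\deg[g_1,g_2]$.
\end{enumerate}
\end{Definition}

\begin{Definition}\label{defIII}
Let $(f_1,f_2,f_3)$ be an automorphism such that $\deg f_1=2n$ and either
$\deg f_2=3n$, $n<\deg f_3\leq 3n/2$, or $5n/2<\deg f_2\leq 3n$, $\deg f_3=3n/2$.
Assume that there are $\alpha,\beta,\gamma\in k$ such that
\begin{enumerate}
\item $g_1=f_1-\beta f_3$ and $g_2=f_2-\gamma f_3-\alpha f_3^2$ form a 2-reduced
pair of degrees $2n,3n$,
\item for some $\lambda\in k^*$ and $\psi\in k[g_1,g_2]\setminus k$ the polynomial
$g_3=\lambda f_3+\psi$ satisfies $\deg g_3\leq 3n/2$ and
$\deg[g_1,g_3]<3n+\deg[g_1,g_2]$.
\end{enumerate}
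The automorphism admits a reduction of type III if moreover
$(\alpha,\beta,\gamma)\neq(0,0,0)$ and $\deg g_3<n+\deg[g_1,g_2]$. It admits a
reduction of type IV if moreover $\deg(g_2-\mu g_3^2)\leq 2n$ for some
$\mu\in k^*$.
\end{Definition}

\noindent The polynomial $g^2-f^3$ enters through the following fact, proved in
\cite[Section~4]{Ku1}. We need it only in Section~\ref{relation}.

\begin{Proposition}\label{normal}
Let $(g_1,g_2,g_3)$ be an automorphism with $\deg g_1=2n$ and $\deg g_2=3n$. If
$k[g_1,g_2]$ contains a non-constant polynomial of degree less than $2n$, then
there are $f\in k^*g_1+k$ and $g\in k^*g_2+kg_1+k$ such that
$\deg(g^2-f^3)\leq 2n$.
\end{Proposition}

\begin{Example}\label{tame}
Put
$$F=xz-y^2,\qquad f_0=z^2-6y,\qquad g_0=z^3-9yz+\tfrac{27}{2}x .$$
Then $(f_0,g_0,z)$ is a tame automorphism, and expanding we find
\begin{equation}\label{expand}
g_0^2-f_0^3=27\left(z^2F-y^3-9yF+\tfrac{27}{4}x^2\right).
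\end{equation}
The substitution $(x,\,y+x^{m+1},\,z+2x^my+x^{2m+1})$ fixes $F$. It turns
$(f_0,g_0,z)$ into an automorphism $(f,g,h)$ of degrees $(2n,3n,n)$, where
$n=2m+1$, with $\deg(g^2-f^3)=2n+2$. Up to scaling this is the example of
\cite{Ku1}.
\end{Example}

\noindent We keep the notation $F,f_0,g_0$. In Example~\ref{tame} the degree of
(\ref{expand}) is that of the term $z^2F$. Our substitutions will make this term
cancel against $y^3$.

\section{Jacobian derivations}
\label{derivations}

\noindent Here we prepare the derivations whose flows give these substitutions.
They are local slice constructions in the sense of Freudenburg \cite{Fr}, and
sequences of this kind are studied in \cite{Ku3}. We prove the properties that we
use. The argument for Lemma~\ref{poly} is the usual one for the Laurent phenomenon
of Fomin and Zelevinsky \cite{FZ}.

\medskip
\noindent Put
$$R=x^2-yF=x^2+y^3-xyz .$$
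This polynomial is linear in $z$ with coprime coefficients, so it is irreducible.
Let $c_i=3$ for even $i$ and $c_i=2$ for odd $i$. Define integers $e_i$ and signs
$\sigma_i$ by $e_0=e_1=1$, $\sigma_0=\sigma_1=1$ and
$$e_i=c_ie_{i-1}-e_{i-2},\qquad \sigma_i=(-\sigma_{i-1})^{c_i}\sigma_{i-2}
\qquad (i\geq2).$$
The sequence $(e_i)=(1,1,2,3,7,11,\ldots)$ increases strictly from $e_1$ on. Since
$e_i\equiv-e_{i-2} \pmod{c_i}$ and $c_i=c_{i-2}$, we have $\gcd(c_i,e_i)=1$.
Starting from $H_{-1}=yz-x$ and $H_0=y$, define $H_1,H_2,\ldots$ by
\begin{equation}\label{exchange}
H_{i-1}H_{i+1}=N_i,\qquad\mbox{where } N_i=H_i^{c_i}-\sigma_iR^{e_i}
\qquad (i\geq0).
\end{equation}
Thus $H_1=x$ and $H_2=F$. Writing $G=H_3$ and $K=H_4$ we get
\begin{equation}\label{first}
yF=x^2-R,\qquad xG=F^3+R^2,\qquad FK=G^2-R^3 .
\end{equation}
In particular $G=zF^2-2xyF+x^3$, and $F,R,G,K$ have degrees $2,3,5,8$.

\begin{Lemma}\label{poly}
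Every $H_i$ is a polynomial not divisible by $R$, and any three consecutive terms
of the sequence $(H_i)$ are pairwise coprime.
\end{Lemma}

\begin{proof}
This is clear for $H_{-1},H_0,H_1,H_2$. Let $i\geq2$ and assume it for the terms up
to $H_i$. Put $c=c_i=c_{i-2}$. Relation (\ref{exchange}) for the indices $i-1$ and
$i-2$ gives
$$H_{i-2}^cN_i=\bigl(H_{i-1}^{c_{i-1}}-\sigma_{i-1}R^{e_{i-1}}\bigr)^c
-\sigma_iR^{e_i}\bigl(H_{i-3}H_{i-1}+\sigma_{i-2}R^{e_{i-2}}\bigr).$$
The pure powers of $R$ cancel by the choice of $e_i$ and $\sigma_i$. As
$c_{i-1}\geq 2$, we get
$$H_{i-2}^cN_i\equiv-\sigma_iR^{e_i}H_{i-3}H_{i-1}\pmod{H_{i-1}^2}.$$
Since $H_{i-1}$ is coprime to $H_{i-2}$, it divides $N_i$. So $H_{i+1}\in A$ and
$$H_{i-2}^cH_{i+1}\equiv-\sigma_iR^{e_i}H_{i-3}\pmod{H_{i-1}}.$$
The right-hand side is coprime to $H_{i-1}$, hence so is $H_{i+1}$. By
(\ref{exchange}), $R$ does not divide $H_{i+1}$, because it does not divide $H_i$.
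Finally a common factor of $H_i$ and $H_{i+1}$ divides $R^{e_i}$, so it is
constant.
\end{proof}

\begin{Proposition}\label{lnd}
For $i\geq0$ let $D_i=\jac(H_i,H_{i+1},\,\cdot\,)$. Then
\begin{enumerate}
\item $D_iR=H_iH_{i+1}$, so $H_i,H_{i+1},R$ are algebraically independent,
\item $A$ is contained in $B_i=k[H_i^{\pm1},H_{i+1}^{\pm1}][R]$,
\item the derivation $D_i$ of $A$ is locally nilpotent.
\end{enumerate}
\end{Proposition}

\begin{proof}
We prove 1 and 2 by induction. For $i=0$ we have $\jac(y,x,R)=xy$ and
$z=(x^2+y^3-R)/(xy)$. Let $i\geq1$. The derivation $\jac(H_i,\,\cdot\,,R)$
annihilates $N_i$. Applying it to (\ref{exchange}) we obtain
$H_{i-1}D_iR=H_{i+1}D_{i-1}R$, which gives statement~1.

\medskip
\noindent Take $w\in A\subset B_{i-1}$. Substituting $H_{i-1}=N_i/H_{i+1}$ we can
write
$$N_i^l(H_iH_{i+1})^m\,w=Q(H_i,H_{i+1},R)$$
with $l,m\geq0$ and $Q\in k[U,V,T]$. Choose such an expression with the least $l$
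and suppose that $l>0$. Let $p$ be an irreducible factor of $H_{i-1}$ and let
$\mathfrak p$ be the kernel of the homomorphism $k[U,V,T]\to A/(p)$ given by
$(H_i,H_{i+1},R)$. By Lemma~\ref{poly} and statement~1, $p$ does not divide the
jacobian of the mapping $(H_i,H_{i+1},R)$. Hence the image of the surface $p=0$ has
dimension two, and the prime ideal $\mathfrak p$ has height one. It contains
$U^{c_i}-\sigma_iT^{e_i}$, which is irreducible because $\gcd(c_i,e_i)=1$. So this
binomial generates $\mathfrak p$. But $Q\in\mathfrak p$, so we can cancel one
factor $N_i$, against the choice of $l$. Thus $l=0$ and $w\in B_i$.

\medskip
\noindent On $B_i$ the derivation $D_i$ equals $H_iH_{i+1}\,\partial/\partial R$,
and statement~3 follows.
\end{proof}

\noindent For every $m\geq0$ the derivation $H_i^mD_i$ is locally nilpotent too. Its
exponential $\theta_{i,m}=\exp(H_i^mD_i)$ is an automorphism of $A$, and
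\begin{equation}\label{flow}
\theta_{i,m}(H_i)=H_i,\quad \theta_{i,m}(H_{i+1})=H_{i+1},\quad
\theta_{i,m}(R)=R+H_i^{m+1}H_{i+1}.
\end{equation}

\section{The degree of $g^2-f^3$ for two coordinates}
\label{results}

\noindent Kuroda's question is answered by the following theorem.

\begin{Theorem}\label{main}
There exist automorphisms $(f,g,h)$ of $k[x,y,z]$ with $\deg f=2n$, $\deg g=3n$ and
$\deg h=n$ in each of the following cases:
\begin{enumerate}
\item $n=23$ and $\deg(g^2-f^3)=37$,
\item $n=202$ and $\deg(g^2-f^3)=272$,
\item $\deg(g^2-f^3)<(3-\sqrt3+\epsilon)\,n$, where $\epsilon>0$ is any given
number.
\end{enumerate}
\end{Theorem}

\noindent We postpone the proof to Section~\ref{proof-main}. The first of these
automorphisms is easy to write down.

\begin{Example}\label{explicit}
Put
$$X=x+2FR+F^2G,\qquad Y=\frac{X^2-R-FG}{F},\qquad Z=\frac{Y^2+F}{X}.$$
By (\ref{first}), (\ref{flow}) and the relation $xz=y^2+F$, these are the images of
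$x,y,z$ under $\theta_{2,0}$. So they are polynomials, of degrees $9,16,23$. The
automorphism of case~1 is
$$(f,g,h)=\left(Z^2-6Y,\;Z^3-9YZ+\tfrac{27}{2}X,\;Z\right).$$
\end{Example}

\begin{Theorem}\label{exist}
There is an automorphism of degrees $(46,69,37)$ which admits a reduction of type
II, and an automorphism of degrees $(404,606,272)$ which admits a reduction of type
III.
\end{Theorem}

\begin{proof}
Let $(f,g,h)$ be as in case 1 or case 2 of Theorem~\ref{main}. Put
$(g_1,g_2,g_3)=(f,g,h)$ and $f_3=h+g^2-f^3$. Then $(g_1,g_2,f_3)$ is an automorphism
and $\deg f_3=\deg(g^2-f^3)>n$. The pair $g_1,g_2$ is 2-reduced, since
$\bar g^2=\bar f^3$. Moreover $g_3-f_3\in k[g_1,g_2]\setminus k$ and
$$\deg g_3=n<n+\deg[g_1,g_2],\qquad \deg[g_1,g_3]\leq 3n<3n+\deg[g_1,g_2].$$
In case 1 we have $3n/2<\deg f_3<2n$. Hence $(g_1+f_3,\,g_2,\,f_3)$ satisfies
Definition~\ref{defII} with $(\alpha,\beta)=(1,0)$. In case 2 we have
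$n<\deg f_3<3n/2$. Hence $(g_1,\,g_2+f_3^2,\,f_3)$ satisfies the conditions of
Definition~\ref{defIII} for type III with $(\alpha,\beta,\gamma)=(1,0,0)$.
\end{proof}

\begin{Remark}
The automorphism of Example~\ref{explicit} is wild. Indeed Li and Du \cite{LD} prove
that if a tame automorphism has degrees $3\leq d_1\leq d_2\leq d_3$, where $d_3$ is
prime and $\gcd(d_1,d_2)=1$, then $d_3$ lies in the semigroup generated by $d_1$ and
$d_2$. This fails for $(X,Y,Z)$, which differs from $(f,g,h)$ by a tame
automorphism. Theorems \ref{main} and \ref{exist} make no assertion about the tame
subgroup.
\end{Remark}

\begin{Remark}
By (\ref{lower}) the pair of Example~\ref{explicit} has $\deg[f,g]\leq14$, and
case~3 gives pairs of coordinates with $\deg[f,g]<0.134\,\deg f$. Also by
(\ref{lower}), the infimum of $\deg(g^2-f^3)/\deg f$ over all automorphisms with
$\deg f:\deg g=2:3$ is at least $1/2$. It is at most $(3-\sqrt3)/2$ by
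Theorem~\ref{main}. We do not determine its exact value.
\end{Remark}

\section{Proof of Theorem \ref{main}}
\label{proof-main}

\noindent For an automorphism $\theta$ of $A$ put
$$(f,g,h)=(\theta(f_0),\theta(g_0),\theta(z)),$$
which is again an automorphism, and
$$a=\deg\theta(x),\qquad b=\deg\theta(F),\qquad r=\deg\theta(R).$$

\begin{Lemma}\label{degrees}
Assume that $3b<2a$ and $r<2a$, and let $n=3a-2b$. Then $f,g,h$ have degrees
$2n,3n,n$ and
$$\deg(g^2-f^3)=4a-3b+r .$$
\end{Lemma}

\begin{proof}
From $yF=x^2-R$ we get $\deg\theta(y)=2a-b$. This exceeds $b$, so from $xz=y^2+F$ we
get $\deg\theta(z)=n$. Both $\theta(x)$ and $\theta(y)$ have degree less than $n$,
because $b<a$. Hence $\deg f=2n$ and $\deg g=3n$.

\medskip
\noindent The same two relations give
$$x^2(z^2F-y^3)=(y^2+F)^2F-x^2y^3=-y^3R+2y^2F^2+F^3 .$$
Inserting this in (\ref{expand}) and replacing $yF$ by $x^2-R$ we obtain
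\begin{equation}\label{identity}
\tfrac1{27}\,x^2(g_0^2-f_0^3)=-y^3R+F^3-\tfrac14x^4+5x^2R+2R^2 .
\end{equation}
Apply $\theta$ to (\ref{identity}). The first term on the right has degree
$6a-3b+r>4a$, and the other terms have degree at most $4a$. Therefore
$2a+\deg(g^2-f^3)=6a-3b+r$.
\end{proof}

\noindent By Proposition~\ref{lnd} every element of $A$ is a polynomial in $R$ over
the field $k(H_i,H_{i+1})$. Let $a_i$ and $b_i$ be the degrees in $R$ of $x$ and of
$F$.

\begin{Lemma}\label{limit}
For even $i\geq2$ we have $a_i\geq e_i\geq2$ and $b_i/a_i<1-1/\sqrt3$. As the even
index $i$ tends to infinity, $b_i/a_i$ tends to $1-1/\sqrt3$.
\end{Lemma}

\begin{proof}
Fix $i=2j$ and let $d_l$ be the degree in $R$ of $H_l$, so that $a_i=d_1$ and
$b_i=d_2$. We have $d_{i+1}=d_i=0$, and $d_{i-1}=e_i$ by (\ref{exchange}). Let
$1\leq l\leq i-1$ and suppose that $d_l>d_{l+1}$ and $d_l\geq e_i$. Then
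$c_ld_l>e_l$, so (\ref{exchange}) gives
$$d_{l-1}=c_ld_l-d_{l+1}>d_l .$$
By descending induction this holds for all $1\leq l\leq i-1$, and $d_1\geq e_i$.

\medskip
\noindent Put $t_l=d_{2l}/d_{2l-1}$ for $1\leq l\leq j$. Then $t_j=0$. For $l\geq2$
we have $d_{2l-2}=2d_{2l-1}-d_{2l}$ and $d_{2l-3}=5d_{2l-1}-3d_{2l}$, that is
$$t_{l-1}=\tau(t_l),\qquad\mbox{where }\ \tau(t)=\frac{2-t}{5-3t}.$$
So $b_i/a_i=t_1$ is the image of $0$ under the $(j-1)$-th iterate of $\tau$. The
function $\tau$ is strictly increasing on $[0,1]$, it satisfies $\tau(0)>0$, and its
only fixed point in this interval is $1-1/\sqrt3$. Hence the iterates of $0$
increase strictly to this point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We compute $a,b,r$ from (\ref{first}) and (\ref{flow}), and apply
Lemma~\ref{degrees}.

\medskip
\noindent The automorphism $\theta=\theta_{2,0}$ fixes $F$ and $G$, and sends $R$ to
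$R+FG$. So $r=7$, $b=2$ and $a=2\cdot7-5=9$. We obtain $n=23$ and
$\deg(g^2-f^3)=37$.

\medskip
\noindent The automorphism $\theta=\theta_{3,0}$ fixes $G$ and $K$, and sends $R$ to
$R+GK$. So $r=13$, $b=3\cdot13-8=31$ and $a=3\cdot31-5=88$. We obtain $n=202$ and
$\deg(g^2-f^3)=272$.

\medskip
\noindent Now fix an even $i\geq2$, take $\theta=\theta_{i,m}$ and let $m$ tend to
infinity. Then $r$ tends to infinity. Since $\theta$ fixes the field
$k(H_i,H_{i+1})$, the differences $a-a_ir$ and $b-b_ir$ are constant for large $m$.
By Lemma~\ref{limit} the assumptions of Lemma~\ref{degrees} hold for large $m$, and
$$\lim_{m\to\infty}\frac{\deg(g^2-f^3)}{n}=\frac{4a_i-3b_i+1}{3a_i-2b_i}.$$
Again by Lemma~\ref{limit}, when $i$ tends to infinity the right-hand side tends to
$(1+\sqrt3)/(1+2/\sqrt3)=3-\sqrt3$. This proves case~3.
\end{proof}

\section{Relation with Kuroda's theorem}
\label{relation}

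\noindent Kuroda's theorem that tame automorphisms admit no reduction of type IV is
obtained in \cite{Ku2} from the reduction theory of the tame group. Since the
condition common to types II, III and IV can be met by a wild automorphism, one
might expect wild examples of type IV as well. There are none.

\begin{Theorem}\label{typeIV}
No automorphism of $k[x,y,z]$ admits a reduction of type IV.
\end{Theorem}

\noindent The reason is the inequality below. For $\Psi=0$ it follows from
\cite{SU1}, and the point is to allow the third coordinate to take part in the
cancellation. We differentiate until no cancellation is left. This idea comes from
the proofs of the Shestakov--Umirbaev inequality by Kuroda and by V\'en\'ereau (see
\cite{Ve} and \cite[Section~2]{Lamy}). Lamy and V\'en\'ereau \cite{LV} obtain a
related bound for automorphisms whose leading forms have a principal ideal of
relations. We make no such assumption.

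\begin{Proposition}\label{bound}
Let $(f,p,q)$ be an automorphism and let $a,b\geq2$ be coprime integers with
$a\deg f=b\deg p$. Let $\Psi$ be a linear combination of monomials $p^mq^i$, each of
degree less than $a\deg f$, and put $\varphi=f^a-p^b-\Psi$. Then
$$\max(\deg q,\deg\varphi)\geq(a-1)\deg f-\deg p+2 .$$
\end{Proposition}

\begin{proof}
Suppose that $\deg q$ and $\deg\varphi$ are both at most $(a-1)\deg f-\deg p+1$. The
jacobian $J=\jac(p,q,\varphi)$ is a non-zero constant times $f^{a-1}$. The partial
derivatives $\delta_1=\partial/\partial q$ and $\delta_2=\partial/\partial\varphi$ of
the field $k(p,q,\varphi)$ extend to commuting derivations of its finite extension
$k(x,y,z)$, namely
$$\delta_1\xi=\jac(p,\xi,\varphi)/J,\qquad \delta_2\xi=\jac(p,q,\xi)/J .$$
The degree of a jacobian is at most the sum of the degrees of its arguments
minus~$3$. So our assumption gives
\begin{equation}\label{drop}
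\deg\delta_1\xi\leq\deg\xi-2,\qquad \deg\delta_2\xi\leq\deg\xi-2
\end{equation}
for every rational function $\xi$.

\medskip
\noindent For a pair $\alpha=(i,j)$ of non-negative integers write
$\delta^\alpha=\delta_1^i\delta_2^j$ and $w(\alpha)=i\deg q+j\deg\varphi$. Put
$u=f^a=p^b+\Psi+\varphi$. Both derivations annihilate $p^b$, while $\varphi$ and all
monomials of $\Psi$ have degree less than $\deg u$. Hence
$\deg(\delta^\alpha u/u)<-w(\alpha)$ for $\alpha\neq0$. We have
$\delta_sf/f=\delta_su/(au)$ for $s=1,2$. By induction $\delta^\alpha(f^l)/f^l$ is a
linear combination of products $\prod_\nu(\delta^{\alpha_\nu}u/u)$ with all
$\alpha_\nu\neq0$ and $\sum_\nu\alpha_\nu=\alpha$. Thus
\begin{equation}\label{small}
\deg\delta^\alpha(f^l)<l\deg f-w(\alpha)\qquad\mbox{for }l\geq0,\ \alpha\neq0 .
\end{equation}

\noindent The ring $A=k[f,p,q]$ is spanned by $1,f,\ldots,f^{a-1}$ over
$k[p,q,\varphi]$. So the variable $x$ is a linear combination, with non-zero
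coefficients, of distinct monomials $f^lp^mq^i\varphi^j$ with $0\leq l<a$. Let $d$ be
the largest degree of these monomials. Among those of degree $d$ choose
$M=f^lp^mq^i\varphi^j$ with $i+j$ maximal, and put $\alpha=(i,j)$.

\medskip
\noindent Let $M'=f^{l'}p^{m'}q^{i'}\varphi^{j'}$ be any monomial of the expansion. By
the Leibniz rule and (\ref{small}),
$$\delta^\alpha M'=f^{l'}p^{m'}\,\delta^\alpha(q^{i'}\varphi^{j'})
+\mbox{terms of degree less than }\deg M'-w(\alpha).$$
Therefore $\deg\delta^\alpha M'<d-w(\alpha)$, unless $\deg M'=d$, $i'\geq i$ and
$j'\geq j$. In the latter case $(i',j')=(i,j)$ by the choice of $M$. Comparing
degrees we get $l'b+m'a=lb+ma$. As $\gcd(a,b)=1$ and $0\leq l,l'<a$, it follows that
$M'=M$. We conclude that
$$\deg\delta^\alpha x=d-w(\alpha)=l\deg f+m\deg p .$$
Together with (\ref{drop}) this yields
$$1=\deg x\geq l\deg f+m\deg p+2(i+j).$$
But $\deg f$ is a multiple of $b$ and $\deg p$ is a multiple of $a$, so both are at
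least $2$. Hence $M=1$ and $d=0$, which is impossible since $x$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeIV}]
We may assume that $k$ is algebraically closed. Suppose that a reduction of type IV
exists and keep the notation of Definition~\ref{defIII}. Then $(g_1,g_2,g_3)$ is an
automorphism, and $\psi=g_3-\lambda f_3$ is a non-constant element of $k[g_1,g_2]$ of
degree at most $3n/2$. Let $f$ and $g$ be given by Proposition~\ref{normal}. They
have degrees $2n$ and $3n$, and $\deg(g^2-f^3)\leq2n$.

\medskip
\noindent Since $\deg(g_2-\mu g_3^2)\leq2n$, there is a non-zero scalar multiple $p$
of $g_3$ such that $q=g-p^2$ has degree at most $2n$. Then $(f,p,q)$ is an
automorphism, $\deg p=3n/2$, and
$$f^3-g^2=f^3-p^4-(2p^2q+q^2).$$
The monomials $p^2q$ and $q^2$ have degree less than $6n$. Proposition~\ref{bound}
with $(a,b)=(3,4)$ gives
$$2n\geq\max\bigl(\deg q,\,\deg(f^3-g^2)\bigr)\geq\tfrac52n+2,$$
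a contradiction.
\end{proof}

\begin{thebibliography}{9999999}

\bibitem[E-M-W]{EMW} A. van den Essen, L. Makar-Limanov and R. Willems,
{\em Remarks on Shestakov--Umirbaev}, Report 0414, Radboud University of Nijmegen,
2004.

\bibitem[F-Z]{FZ} S. Fomin and A. Zelevinsky, {\em The Laurent phenomenon},
Adv. in Appl. Math. 28 (2002), 119--144.

\bibitem[Fr]{Fr} G. Freudenburg, {\em Local slice constructions in $k[X,Y,Z]$},
Osaka J. Math. 34 (1997), 757--767.

\bibitem[Ku1]{Ku1} S. Kuroda, {\em Automorphisms of a polynomial ring which admit
reductions of type I}, Publ. Res. Inst. Math. Sci. 45 (2009), 907--917;
arXiv:0708.2120.

\bibitem[Ku2]{Ku2} S. Kuroda, {\em Shestakov--Umirbaev reductions and Nagata's
conjecture on a polynomial automorphism}, Tohoku Math. J. 62 (2010), 75--115;
arXiv:0801.0117.

\bibitem[Ku3]{Ku3} S. Kuroda, {\em Wildness of polynomial automorphisms in three
variables}, arXiv:1110.1466.

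\bibitem[La]{Lamy} S. Lamy, {\em Combinatorics of the tame automorphism group},
Ann. Fac. Sci. Toulouse Math. 28 (2019), 145--207; arXiv:1505.05497.

\bibitem[La-V]{LV} S. Lamy and S. V\'en\'ereau, {\em Relations between the leading
terms of a polynomial automorphism}, arXiv preprint, 2008.

\bibitem[Li-D]{LD} J. Li and X. Du, {\em Multidegrees of tame automorphisms with one
prime number}, arXiv:1204.0930.

\bibitem[S-U1]{SU1} I.P. Shestakov and U.U. Umirbaev, {\em Poisson brackets and
two-generated subalgebras of rings of polynomials}, J. Amer. Math. Soc. 17 (2004),
181--196.

\bibitem[S-U2]{SU2} I.P. Shestakov and U.U. Umirbaev, {\em The tame and the wild
automorphisms of polynomial rings in three variables}, J. Amer. Math. Soc. 17
(2004), 197--227.

\bibitem[Ve]{Ve} S. V\'en\'ereau, {\em A parachute for the degree of a polynomial in
algebraically independent ones}, Math. Ann. 349 (2011), 589--597.

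\end{thebibliography}
\end{document}
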